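\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title{Sali\'e sums and the partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, with slightly better exponents, of the bound of Andersen and Wu for the tail of Rademacher's series for the partition function. In place of their Waldspurger formula and subconvexity bound we use a mean value estimate for coefficients of Maass cusp forms of weight $1/2$. This estimate comes from Bessel's inequality and Iwaniec's method of averaging Sali\'e sums over the level.
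\end{abstract}

\maketitle

\section{Introduction}

In 1918 Hardy and Ramanujan \cite{HR} introduced the circle method and used it to approximate the partition function $p(n)$ by a sum of about $\sqrt n$ explicit terms. Rademacher \cite{Ra} later reshaped their sum into the convergent series
\begin{equation}\label{eq:rad}
p(n)=\frac{2\pi}{(24n-1)^{3/4}}\sum_{c=1}^\infty\frac{A_c(n)}{c}\,I_{3/2}\!\left(\frac{\pi\sqrt{24n-1}}{6c}\right).
\end{equation}
Here $I_{3/2}$ is the $I$-Bessel function and $A_c(n)=S(1,1-24n,c)$, where for $m\equiv m'\equiv1\pmod{24}$ we set
\[
S(m,m',c)=e^{-\pi i/4}\sum_{\substack{0\le a,d<c\\ \gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)}}\bar\nu_\eta(\gamma)\,e\!\left(\frac{ma+m'd}{24c}\right).
\]
As usual $e(x)=e^{2\pi ix}$, and the multiplier $\nu_\eta$ of the Dedekind eta function is defined by $\eta(\gamma z)=\nu_\eta(\gamma)\sqrt{cz+d}\,\eta(z)$.

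Let $R(n,Y)$ be the contribution to \eqref{eq:rad} of the terms with $c>Y$. The Bessel function grows exponentially, so the natural cutoff is $Y=\alpha\sqrt n$ with $\alpha>0$ fixed. Rademacher obtained $R(n,\alpha\sqrt n)\ll_\alpha n^{-1/4}$. Lehmer \cite[Theorem~8]{L1} proved that
\begin{equation}\label{eq:lehmer}
|A_c(n)|\le\sigma_0(c)\sqrt c,
\end{equation}
where $\sigma_0$ counts divisors, and in \cite{L2} he reached the bound $n^{-1/2}\log n$. To gain a further power of $n$ one needs cancellation between different moduli $c$. This was first found by Folsom and Masri \cite{FM}. Ahlgren and Andersen \cite{AA} then saved $n^{1/168}$, and Ahlgren and Dunn \cite{AD} saved $n^{1/147}$; all three results are stated under hypotheses on square factors. Writing $24n-1=tw^2$ with $t$ squarefree, Andersen and Wu \cite[Theorem~1.1]{AW} proved for every $n$ that
\begin{equation}\label{eq:AW}
R(n,\alpha\sqrt n)\ll_{\alpha,\ep}t^{-1/36}w^{-1/6}n^{-1/2+\ep}.
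\end{equation}
Their proof constructs Shimura lifts for negative discriminants, derives a Waldspurger-type formula from cycle integrals, and bounds a cubic moment of $L$-functions by means of Motohashi's formula. We show that all three steps can be omitted. The following theorem contains \eqref{eq:AW}.

\begin{theorem}\label{thm:main}
Let $\alpha,\ep>0$, and let $24n-1=tw^2$ with $t$ squarefree. Then
\[
R(n,\alpha\sqrt n)\ll_{\alpha,\ep}t^{-1/32}w^{-1/4}n^{-1/2+\ep}.
\]
\end{theorem}

In Section~\ref{sec:reduction} we use the Kuznetsov formula and the Hecke relations, much as in \cite{AA,AW}, to reduce Theorem~\ref{thm:main} to the estimate
\begin{equation}\label{eq:mve-intro}
\sum_{r_j\le X}\frac{|a_j(-t)|^2}{r_j}\ll_\ep\bigl(t^{1/8}X+t^{7/16}\bigr)t^\ep.
\end{equation}
The $a_j(m)$ are normalized coefficients of Maass cusp forms of weight $1/2$, and the $r_j$ are the spectral parameters. In Section~\ref{sec:poincare} Bessel's inequality turns \eqref{eq:mve-intro} into a statement about the sums $S(-t,-t,c)$. We prove that statement in Section~\ref{sec:salie} from an explicit evaluation of these sums, Weil's bound and the P\'olya--Vinogradov inequality.

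The strategy behind \eqref{eq:mve-intro} is due to Iwaniec \cite{Iw}. One regards a form as having level $p$, averages over primes $p$, and opens the resulting Sali\'e sums into Kloosterman fractions. Duke \cite{Du} carried this over to Maass forms. The closest precedents for \eqref{eq:mve-intro} are the averaged versions of Duke's theorem in \cite[\S8]{AA} and \cite[\S4]{AD}. In our normalization they bound $\sum_{r_j\le X}|a_j(-t)|^2$ by $t^{3/7+\ep}X^5$ and $t^{131/294+\ep}X^3$, and these powers of $X$ are too large to yield \eqref{eq:AW}. Two observations remove the loss. First, the kernel attached to the Sali\'e sums can be chosen so that it and its derivative are bounded independently of $X$. Second, these crude bounds are all that Iwaniec's argument requires, provided that the kernel is carried through the Cauchy--Schwarz inequality.

We do not recover the subconvexity bound of \cite{AW}, which for bounded $X$ gives more than \eqref{eq:mve-intro}. Our final exponents are better because we treat the tail of \eqref{eq:rad} directly. The argument of \cite{AW} passes through the sums $\sum_{c\le x}A_c(n)/c$, in which the small moduli cause a loss.

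\section{Reduction to a mean value estimate}\label{sec:reduction}

In this section we deduce Theorem~\ref{thm:main} from Proposition~\ref{prop:mve} below, whose proof occupies the rest of the paper. Implied constants may depend on $\alpha$ and $\ep$, and $\ep$ may change from line to line.

Write $z=x+iy$ and $j(\gamma,z)=(cz+d)/|cz+d|$. We consider Maass cusp forms satisfying $u(\gamma z)=\nu_\eta(\gamma)j(\gamma,z)^{1/2}u(z)$ for $\gamma\in\SL_2(\Z)$. By \cite[\S\S2, 5]{AA}, the space they span has an orthonormal basis consisting of a multiple of $y^{1/4}\eta(z)$ and of Hecke eigenforms $u_1,u_2,\dots$ with Laplace eigenvalues $\frac14+r_j^2$, where $r_j>1.9$. We write
\[
u_j(z)=\sum_{m\equiv1\,(24)}\mu_j(m)W_{\frac14\sgn m,\,ir_j}\bigl(\tfrac\pi6|m|y\bigr)e\bigl(\tfrac1{24}mx\bigr),
\qquad
a_j(m)=\left(\frac{|m|\,r_j^{\frac12\sgn m}}{\cosh\pi r_j}\right)^{1/2}\mu_j(m),
\]
where $W$ is the Whittaker function. We need two further facts from \cite{AA}.

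The first is the Kuznetsov formula \cite[Theorem~4.1]{AA}. For $n\ge2$ and $\phi\in C_c^\infty(0,\infty)$ it reads
\begin{equation}\label{eq:kuz}
\sum_{c=1}^\infty\frac{A_c(n)}{c}\,\phi\!\left(\frac{\pi\sqrt{24n-1}}{6c}\right)=\frac13\sum_{j\ge1}\overline{a_j(1)}\,a_j(1-24n)\,\check\phi(r_j),
\qquad
\check\phi(r)=\cosh(\pi r)\int_0^\infty K_{2ir}(x)\phi(x)\frac{dx}{x}.
\end{equation}
The form $y^{1/4}\eta$ is absent because it has no coefficients of negative index.

The second concerns the Hecke eigenvalues $\lambda_j(p)$ for primes $p\ge5$. They satisfy
\begin{equation}\label{eq:hecke}
a_j(p^2m)+p^{-1/2}\leg{12m}{p}a_j(m)+a_j(m/p^2)=\lambda_j(p)a_j(m),
\end{equation}
where the third term is zero if $p^2\nmid m$ \cite[\S2.6]{AA}. If $a_j(1)\ne0$, the Shimura lift of $u_j$ of index $1$ is a nonzero Maass cusp form of weight $0$ on $\Gamma_0(6)$ with Hecke eigenvalues $(\frac{12}p)\lambda_j(p)$ \cite[Theorem~5.1 and Corollary~5.2]{AA}. By Kim and Sarnak \cite{KS} we then have $\lambda_j(p)=\zeta+\zeta^{-1}$ with $p^{-\theta}\le|\zeta|\le p^\theta$, where $\theta=\frac7{64}$. Put $h_k=\zeta^k+\zeta^{k-2}+\dots+\zeta^{-k}$. For $p^2\nmid m$ and $k\ge1$, induction in \eqref{eq:hecke} gives
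\[
a_j(p^{2k}m)=\Bigl(h_k-p^{-1/2}\bigl(\tfrac{12m}{p}\bigr)h_{k-1}\Bigr)a_j(m),
\]
and the factor in parentheses is at most $(2k+1)p^{k\theta}$ in absolute value. Now $24n-1=tw^2$ forces $(w,6)=1$ and $t\equiv23\pmod{24}$. Hence, for every $j$,
\begin{equation}\label{eq:square}
|a_j(1)a_j(1-24n)|\ll w^{\theta+\ep}|a_j(1)a_j(-t)|.
\end{equation}

The saving in $t$ comes from the following estimate.

\begin{proposition}\label{prop:mve}
Let $X\ge1$ and let $t\equiv23\pmod{24}$ be positive and squarefree. Then
\[
\sum_{r_j\le X}\frac{|a_j(1)|^2}{r_j}\ll X
\qquad\text{and}\qquad
\sum_{r_j\le X}\frac{|a_j(-t)|^2}{r_j}\ll\bigl(t^{1/8}X+t^{7/16}\bigr)t^\ep.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n$ is large in terms of $\alpha$. Put $Y=\alpha\sqrt n$ and $\beta=\pi\sqrt{24n-1}/(6Y)\asymp1$, so that the Bessel function in \eqref{eq:rad} is $I_{3/2}(\beta Y/c)$. Let $1\le T\le Y$ and $\mathcal D=x\frac{d}{dx}$. Choose a smooth function $0\le\omega\le1$ which equals $1$ on $[\beta/T,\beta]$ and vanishes outside $[\beta/(2T),\beta(1+1/T)]$. We arrange, for $k=1,2$, that $\mathcal D^k\omega(x)\ll1$ when $x\le\beta$ and $\mathcal D^k\omega(x)\ll T^k$ when $x\ge\beta$.

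Set $\phi=\omega I_{3/2}$. For $x\le2\beta$ and $0\le k\le2$ we have $\mathcal D^kI_{3/2}(x)\ll x^{3/2}$, so
\begin{equation}\label{eq:phi}
\int_0^\infty|\mathcal D\phi(x)|\frac{dx}x\ll1,\qquad\int_0^\infty|\mathcal D^2\phi(x)|\frac{dx}x\ll T.
\end{equation}
Replacing the sharp cutoff $c>Y$ by $\omega(\beta Y/c)$ affects only the terms with $Y/(1+1/T)\le c\le Y$ or $c>YT$. By \eqref{eq:lehmer} these contribute $O(Y^{1/2+\ep}/T)$. Thus
\begin{equation}\label{eq:smooth}
\frac{(24n-1)^{3/4}}{2\pi}R(n,Y)=\sum_{c=1}^\infty\frac{A_c(n)}c\,\phi\!\left(\frac{\beta Y}{c}\right)+O\!\left(\frac{n^{1/4+\ep}}T\right).
\end{equation}

To estimate $\check\phi(r)$ for $r\ge1$ we use the power series \cite[(10.25.2), (10.27.4)]{DLMF}
\[
K_{2ir}(x)=-\frac{\pi}{\sinh2\pi r}\operatorname{Im}\sum_{k\ge0}\frac{(x/2)^{2k+2ir}}{k!\,\Gamma(k+1+2ir)}
\]
and the inequality $|\Gamma(k+1+2ir)|\ge k!\,|\Gamma(1+2ir)|\gg k!\,r^{1/2}e^{-\pi r}$. Integrating by parts once or twice and using \eqref{eq:phi}, we get
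\begin{equation}\label{eq:check}
\check\phi(r)\ll r^{-1/2}\sum_{k\ge0}\frac1{k!^2}\left|\int_0^\infty\phi(x)(x/2)^{2k+2ir}\frac{dx}x\right|\ll r^{-3/2}\min(1,T/r).
\end{equation}

By Proposition~\ref{prop:mve} and the Cauchy--Schwarz inequality,
\[
\sum_{X\le r_j<2X}|a_j(1)a_j(-t)|\ll X^{3/2}\bigl(t^{1/16}X^{1/2}+t^{7/32}\bigr)t^\ep.
\]
We apply \eqref{eq:kuz} to the sum in \eqref{eq:smooth}, insert \eqref{eq:square} and \eqref{eq:check}, and sum over $X=1,2,4,\dots$. Since $n\asymp tw^2$, the result is
\begin{equation}\label{eq:final}
R(n,Y)\ll n^{-3/4+\ep}\left(t^{1/4}w^{1/2}T^{-1}+t^{1/16}w^\theta T^{1/2}+t^{7/32}w^\theta\right).
\end{equation}
Take $T=t^{1/32}w^{1/4}$. As $\theta<\frac18$, each of the three terms is at most $t^{7/32}w^{1/4}$. This quantity is $\asymp n^{1/4}t^{-1/32}w^{-1/4}$, and the theorem follows.
\end{proof}

\begin{remark}
For \eqref{eq:AW} alone, the classical exponent $\theta=\frac14$ would do: take $T=t^{1/32}w^{1/6}$ in \eqref{eq:final}.
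\end{remark}

\section{Poincar\'e series and Bessel's inequality}\label{sec:poincare}

We now reduce Proposition~\ref{prop:mve} to a bound for Kloosterman sums. The norm computation in the next lemma goes back to Kuznetsov \cite{Ku} and, in general weight, to Proskurin \cite{Pr}. Similar averages over the parameter of the Poincar\'e series appear in \cite{DI} and \cite[\S4]{ADu}.

\begin{lemma}\label{lem:bessel}
Let $m\equiv1\pmod{24}$ and $X\ge1$. There is a smooth real function $\Phi$ on $(0,\infty)$ with
\begin{equation}\label{eq:Phi}
\Phi(x)\ll\min(1,x)^2,\qquad\Phi'(x)\ll\min(1,x),
\end{equation}
such that, whenever $N$ is $1$ or a prime,
\begin{equation}\label{eq:bessel}
\frac1N\sum_{r_j\le X}\frac{|a_j(m)|^2}{r_j}\ll X+\Biggl|\sum_{c\equiv0\,(N)}\frac{S(m,m,c)}{c}\,\Phi\!\left(\frac{\pi|m|}{6c}\right)\Biggr|.
\end{equation}
All implied constants are absolute.
\end{lemma}

\begin{proof}
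Put $M=\pi|m|/6$ and $\delta=\sgn m$, and let $\Gamma_\infty$ be the stabilizer of $\infty$ in $\SL_2(\Z)$. For $\tau\in\R$ define
\[
f(z)=y^{3/2+i\tau}e^{-My/2}e\bigl(\tfrac1{24}mx\bigr),\qquad
F(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(N)}\bar\nu_\eta(\gamma)j(\gamma,z)^{-1/2}f(\gamma z).
\]
Comparison with the Eisenstein series for $\SL_2(\Z)$ at $s=\frac32$ shows that $\sum_\gamma|f(\gamma z)|$ is bounded on the upper half-plane $\mathcal H$. So $F$ is square-integrable, and the unfoldings below converge absolutely. Inner products are taken over $\Gamma_0(N)\backslash\mathcal H$ with respect to $y^{-2}dx\,dy$. The $u_j$ remain orthogonal there and have $\|u_j\|^2\le N+1$, so Bessel's inequality gives
\begin{equation}\label{eq:bes}
\sum_{j\ge1}|\langle u_j,F\rangle|^2\le(N+1)\|F\|^2.
\end{equation}

Unfolding and using \cite[(13.23.4)]{DLMF}, we have
\[
\langle u_j,F\rangle=\mu_j(m)\int_0^\infty W_{\frac\delta4,ir_j}(My)e^{-My/2}y^{-1/2-i\tau}dy
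=\mu_j(m)M^{-1/2+i\tau}\,\frac{\Gamma(1-i\tau+ir_j)\Gamma(1-i\tau-ir_j)}{\Gamma(\frac32-\frac\delta4-i\tau)}.
\]
For $|\tau-r_j|\le1$, Stirling's formula therefore gives
\begin{equation}\label{eq:lower}
M^2|\langle u_j,F\rangle|^2\asymp|m|\,|\mu_j(m)|^2r_j^{\delta/2-1}e^{-\pi r_j}\asymp|a_j(m)|^2/r_j.
\end{equation}

Next we unfold $\|F\|^2$. The identity coset contributes $\int_0^\infty ye^{-My}dy=M^{-2}$. In the other terms we group the matrices by $c>0$ and $d\bmod c$, and we replace $z$ by $z-d/c$. This gives
\[
\|F\|^2=M^{-2}+\sum_{c\equiv0\,(N)}e^{\pi i/4}S(m,m,c)\int_{\mathcal H}\left(\frac z{|z|}\right)^{-1/2}f\!\left(\frac{-1}{c^2z}\right)\overline{f(z)}\,\frac{dx\,dy}{y^2}.
\]
Substitute $z=ie^{\xi-i\vartheta}/c$ with $\xi\in\R$ and $|\vartheta|<\frac\pi2$. The measure becomes $d\xi\,d\vartheta/\cos^2\vartheta$, and the integrand becomes
\[
e^{-\pi i/4}e^{i\vartheta/2}\,c^{-3}\cos^3\vartheta\;e^{-2i\tau\xi}\exp\bigl(-\tfrac Mc\,e^{i\delta\vartheta}\cosh\xi\bigr).
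\]
Hence
\begin{equation}\label{eq:norm}
M^2\|F\|^2=1+\sum_{c\equiv0\,(N)}\frac{S(m,m,c)}c\left(\frac Mc\right)^2\int_\R e^{-2i\tau\xi}L\!\left(\frac Mc\cosh\xi\right)d\xi,
\end{equation}
where
\[
L(x)=\int_{-\pi/2}^{\pi/2}e^{i\vartheta/2}\exp\bigl(-xe^{i\delta\vartheta}\bigr)\cos\vartheta\,d\vartheta.
\]
The substitution $\vartheta\mapsto-\vartheta$ shows that $L$ is real. Taking absolute values inside the integral gives
\begin{equation}\label{eq:L}
|L(x)|,\ |L'(x)|\le\int_{-\pi/2}^{\pi/2}e^{-x\cos\vartheta}\cos\vartheta\,d\vartheta\ll(1+x)^{-2}.
\end{equation}
Since $|S(m,m,c)|\le c$, it follows that \eqref{eq:norm} converges absolutely and uniformly in $\tau$.

Now multiply \eqref{eq:bes} by $M^2e^{-\tau^2/X^2}$ and integrate over $\tau\in\R$. On the left we keep only the terms with $r_j\le X$ and $|\tau-r_j|\le1$, and we apply \eqref{eq:lower}. On the right we use \eqref{eq:norm} and $\int_\R e^{-\tau^2/X^2-2i\tau\xi}d\tau=\sqrt\pi Xe^{-X^2\xi^2}$. We obtain \eqref{eq:bessel} with
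\[
\Phi(x)=\int_\R x^2L(x\cosh\xi)\,Xe^{-X^2\xi^2}d\xi.
\]
By \eqref{eq:L}, the function $x\mapsto x^2L(x\cosh\xi)$ satisfies the bounds \eqref{eq:Phi} uniformly in $\xi$. The measure $Xe^{-X^2\xi^2}d\xi$ has mass $\sqrt\pi$, so $\Phi$ satisfies them too.
\end{proof}

Let $t\equiv23\pmod{24}$ be positive and squarefree. For $C\ge1$ put
\[
P=t^{1/8},\qquad\mathcal P=\{p\text{ prime}:P<p\le2P,\ p\nmid6t\},\qquad Z=1+t/C.
\]
We call a function on $(0,\infty)$ \emph{admissible} if it is $O(1)$ and its total variation is $O(Z)$, with absolute implied constants. This property is preserved under multiplying two such functions, rescaling the variable, and restricting to an interval. The next proposition is a variant of \cite[Theorem~3]{Iw}; we prove it in Section~\ref{sec:salie}.

\begin{proposition}\label{prop:salie}
If $g$ is real, admissible and supported in $[C,2C)$, then
\[
\sum_{p\in\mathcal P}\Biggl|\sum_{c\equiv0\,(p)}\frac{S(-t,-t,c)}{\sqrt c}\,g(c)\Biggr|\ll C\,(Z/P)^{1/2}(tC)^\ep.
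\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:mve}]
With $N=1$ and the trivial bound $|S(m,m,c)|\le c$, the right side of \eqref{eq:bessel} is $O(X+|m|)$. This proves the first assertion, and also the second when $t$ is bounded.

Let $t$ be large. At most eight primes greater than $P$ divide $t$, so $\sum_{p\in\mathcal P}1/p\gg1/\log t$. We take $m=-t$ in \eqref{eq:bessel}, sum over $N=p\in\mathcal P$, and split the sums over $c$ into ranges $[C,2C)$ with $C=1,2,4,\dots$. By \eqref{eq:Phi}, the restriction to $[C,2C)$ of
\[
x\mapsto\min(1,t/C)^{-2}\,(C/x)^{1/2}\,\Phi\bigl(\pi t/(6x)\bigr)
\]
is $O(1)$ and has derivative $O(Z/C)$, so it is admissible. Since $CZ=C+t$, Proposition~\ref{prop:salie} yields
\[
\frac1{\log t}\sum_{r_j\le X}\frac{|a_j(-t)|^2}{r_j}\ll PX+\sum_{C}\min(1,t/C)^2\left(\frac{C+t}{P}\right)^{1/2}(tC)^\ep\ll t^{1/8}X+t^{7/16+\ep}.\qedhere
\]
\end{proof}

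\section{Sali\'e sums and Kloosterman fractions}\label{sec:salie}

It remains to prove Proposition~\ref{prop:salie}. We write $\bar x$ for the inverse of $x$ modulo the denominator in which it appears, $\mu$ for the M\"obius function, and $q\mid t^\infty$ when every prime factor of $q$ divides $t$.

We start from Andersen's extension of Selberg's formula for $A_c(n)$ \cite[Proposition~4.2, with $v=1$]{An}. When the genus character in it is written out by \cite[Lemma~3.1, P4]{An}, it states that
\begin{equation}\label{eq:selberg}
\frac{S(-t,-t,c)}{\sqrt c}=\frac1{\sqrt{12}}\sum_{\substack{b\bmod12c\\b^2\equiv t^2\,(24c)}}\leg{12}{b}\leg{6c}{t/t_1}\leg{(b^2-t^2)/(24c)}{t_1}e\!\left(\frac b{12c}\right),\qquad t_1=(c,t).
\end{equation}
The congruence factors, and this leads to Kloosterman fractions.

\begin{lemma}\label{lem:open}
For each $q\mid t^\infty$ there is a function $\kappa_q$ of period $q$, with $|\kappa_q|\le\sigma_0(q)\sqrt q$, which has the following property. If $c=qk$ with $(k,t)=1$, and $p\ge5$ is a prime factor of $k$, then
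\[
\frac{S(-t,-t,c)}{\sqrt c}=2\operatorname{Re}\Biggl\{e\!\left(\frac{-t}{12c}\right)\leg{6k}{t}\kappa_q(6k)\sum_{\substack{uv=6k\\(u,v)=1,\ p\mid u}}\mu\bigl((v,6)\bigr)\,e\!\left(\frac{t\,\overline{qu}}{v}\right)\Biggr\}.
\]
\end{lemma}

\begin{proof}
In \eqref{eq:selberg} put $b=2\ell-t$. Then $\ell$ runs over the solutions modulo $6c$ of $\ell(\ell-t)\equiv0$, and $t_1=(q,t)$. We have
\begin{align*}
\leg{6c}{t/t_1}\leg{(b^2-t^2)/(24c)}{t_1}&=\leg{6k}{t}\leg{q}{t/t_1}\leg{\ell(\ell-t)/q}{t_1},\\
e\!\left(\frac b{12c}\right)&=e\!\left(\frac{-t}{12c}\right)e\!\left(\frac{\ell\,\overline{6k}}{q}\right)e\!\left(\frac{\ell\,\bar q}{6k}\right).
\end{align*}
The last symbol in the first line depends only on $\ell\bmod q$. Indeed, replacing $\ell$ by $\ell+q$ changes its numerator by $2\ell+q-t$, and $t_1\mid\ell$ because $t_1$ is squarefree and divides $\ell^2$. The symbol $(\frac{12}b)$ depends only on $\ell\bmod6$. So the sum factors into a sum modulo $q$ and a sum modulo $6k$.

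The sum modulo $q$ gives $\kappa_q(6k)$, where
\[
\kappa_q(x)=\frac1{\sqrt{12}}\leg{q}{t/t_1}\sum_{\substack{\ell\bmod q\\q\mid\ell(\ell-t)}}\leg{\ell(\ell-t)/q}{t_1}e\!\left(\frac{\ell\bar x}q\right)
\]
for $(x,q)=1$, and $\kappa_q(x)=0$ otherwise. If a prime power $\varpi^e$ divides $\ell(\ell-t)$, then $\varpi^{\lceil e/2\rceil}$ divides $\ell$ or $\ell-t$. Hence this sum has at most $\sigma_0(q)\sqrt q$ terms.

Since $(6k,t)=1$, the solutions modulo $6k$ correspond to the factorizations $6k=uv$ with $(u,v)=1$, through the conditions $u\mid\ell$ and $v\mid\ell-t$. For such a solution $e(\ell\bar q/(6k))=e(t\,\overline{qu}/v)$. Also $b\equiv-t\pmod{2u}$ and $b\equiv t\pmod{2v}$, and $t\equiv-1\pmod{12}$, so $(\frac{12}b)=\mu((v,6))$.

Finally, $b\mapsto-b$ conjugates the summand in \eqref{eq:selberg} and interchanges $u$ and $v$. As $p$ divides exactly one of $u$ and $v$, the whole sum is twice the real part of the terms with $p\mid u$.
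\end{proof}

We also need the usual bound for incomplete Kloosterman sums.

\begin{lemma}\label{lem:incomplete}
Let $H$ be admissible and supported in an interval of length $J\ge1$. For integers $h$ and $M\ge1$ we have
\[
\sum_{(x,M)=1}H(x)\,e\!\left(\frac{h\bar x}M\right)\ll ZM^{1/2+\ep}+J\,\frac{(h,M)}M.
\]
\end{lemma}

\begin{proof}
The sum equals
\[
\frac1M\sum_{-M/2<a\le M/2}\ \Biggl(\sum_{\substack{y\bmod M\\(y,M)=1}}e\!\left(\frac{h\bar y+ay}M\right)\Biggr)\sum_xH(x)\,e\!\left(\frac{-ax}M\right).
\]
For $a=0$ the sum over $y$ is a Ramanujan sum, bounded by $(h,M)$, and the sum over $x$ is $O(J)$. For $a\ne0$ the sum over $y$ is at most $\sigma_0(M)(a,M)^{1/2}M^{1/2}$ by Weil's bound \cite[Corollary~11.12]{IK}, and the sum over $x$ is $O(ZM/|a|)$ by partial summation. To finish, note that $\sum_{1\le a\le M}(a,M)^{1/2}/a\ll M^\ep$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:salie}]
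The function $G(x)=g(x)e(-t/(12x))$ is admissible. We insert Lemma~\ref{lem:open} and replace $u$ by $pu$, so that $c=pquv/6$. Then we restrict $u$ and $v$ to ranges $U\le u<2U$ and $V\le v<2V$, written $u\sim U$ and $v\sim V$, where $U$ and $V$ are powers of $2$. By the support of $g$ we may assume that
\begin{equation}\label{eq:size}
PqUV\asymp C.
\end{equation}
The number of $q\le2C$ with $q\mid t^\infty$ is at most $(2C)^\ep\prod_{\varpi\mid t}(1-\varpi^{-\ep})^{-1}\ll(tC)^\ep$, where the product is over primes. So there are $O((tC)^\ep)$ triples $(q,U,V)$. It suffices to show, for each triple and for arbitrary coefficients $|\xi_p|\le1$, that the sum
\[
B=\sum_{p\in\mathcal P}\xi_p\sum_{\substack{u\sim U,\ v\sim V\\6\mid uv,\ (pqu,v)=1}}\leg{uv}{t}\mu\bigl((v,6)\bigr)\kappa_q(puv)\,e\!\left(\frac{t\,\overline{pqu}}v\right)G\!\left(\frac{pquv}6\right)
\]
is $O(C(Z/P)^{1/2}(tC)^\ep)$. From now on we omit factors $(tC)^\ep$.

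\smallskip
\emph{Case 1: $Z>P$.} Trivially $B\ll\sqrt q\,PUV\ll C$, which suffices.

\smallskip
\emph{Case 2: $qV\le P/Z$.} Fix $p$ and $v$, and split $u$ into classes modulo $6qv$. On each class, the summation conditions and all factors other than $(\frac ut)$ and $G$ are constant. Since $qv<2P<t$, the squarefree number $t'=t/(t,qv)$ exceeds $1$, and it is coprime to $6qv$. Along a class $u=u_0+6qvk$, the symbol $(\frac ut)$ is therefore $0$ or $\pm1$ times a translate of the nontrivial character $k\mapsto(\frac k{t'})$. The P\'olya--Vinogradov inequality \cite[Theorem~12.5]{IK} and partial summation bound the sum over each class by $O(\sqrt q\,Zt^{1/2})$. Using $Z\ge t/C$ and $t^{1/2}=P^4$, we find that
\[
B\ll PV\cdot qV\cdot\sqrt q\,Zt^{1/2}\le P^3Z^{-1}t^{1/2}\le C/P.
\]

\smallskip
\emph{Case 3: $Z\le P$ and $qV>P/Z$.} The first condition gives $C\ge t/P=P^7$. Split the primes $p$ into classes modulo $q$. For fixed $u$ and $v$, the factor $\kappa_q(puv)$ is constant on each class. We apply the Cauchy--Schwarz inequality to the sum over $u$, $v$ and the class, keeping the sum over $p$ inside, and we drop the condition $6\mid uv$ by positivity. This gives
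\begin{equation}\label{eq:cauchy}
|B|^2\ll q^2UV\sum_{\substack{p_1,p_2\in\mathcal P\\p_1\equiv p_2\,(q)}}|E(p_1,p_2)|,
\end{equation}
where, with $Q=p_1p_2q$ and $h=t(p_2-p_1)$,
\[
E(p_1,p_2)=\sum_{\substack{u\sim U,\ v\sim V\\(Qu,v)=1}}e\!\left(\frac{h\,\overline{Qu}}v\right)G\!\left(\frac{p_1quv}6\right)\overline{G\!\left(\frac{p_2quv}6\right)}.
\]

Suppose that $p_1\ne p_2$. We estimate $E=E(p_1,p_2)$ in two ways. Lemma~\ref{lem:incomplete} applied to the sum over $u$, together with $\sum_{v\sim V}(h,v)/v\le2\sigma_0(|h|)$, gives
\begin{equation}\label{eq:first}
\frac{E}{UV}\ll Z\,\frac{V^{1/2}}U+\frac1V.
\end{equation}
To sum over $v$ instead, we use the reciprocity relation
\[
e\!\left(\frac{h\,\overline{Qu}}v\right)=e\!\left(\frac{-h\bar v}{Qu}\right)e\!\left(\frac h{Quv}\right).
\]
By \eqref{eq:size} we have $h/(Quv)\ll t/C$, so the last factor is an admissible function of $v\in[V,2V)$. Neither $p_1$ nor $p_2$ divides $h$, so $(h,Qu)/(Qu)\le P^{-2}$. Lemma~\ref{lem:incomplete} with modulus $Qu$ now gives
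\begin{equation}\label{eq:second}
\frac E{UV}\ll Z\,\frac{P(qU)^{1/2}}V+\frac1{P^2}.
\end{equation}
The smaller of the two first terms in \eqref{eq:first} and \eqref{eq:second} is at most their geometric mean, which is
\[
ZP^{1/2}q^{1/4}(UV)^{-1/4}\asymp Zq^{1/2}P^{3/4}C^{-1/4}\le Zq^{1/2}/P.
\]
The terms $1/V$ and $1/P^2$ are both at most $qZ/P$. Hence $E\ll UVqZ/P$.

The sum in \eqref{eq:cauchy} contains $O(P^2/q)$ pairs with $p_1\ne p_2$. It also contains $O(P)$ pairs with $p_1=p_2$, for which $E\ll UV$. Therefore
\[
|B|^2\ll q^2U^2V^2\left(P+\frac{P^2}q\cdot\frac{qZ}P\right)\ll\frac{C^2Z}{P}
\]
by \eqref{eq:size}. This proves Proposition~\ref{prop:salie}, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
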